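\documentclass[a4paper,USenglish]{lipics-v2021}
\usepackage{mathtools}
\newtheorem{problem}[theorem]{Problem}

\title{Non-negative Membership for Commuting Matrices: A Short Proof}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Non-negative Membership for Commuting Matrices}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Computing methodologies~Symbolic and algebraic manipulation}
\keywords{Decidability, Matrix Semigroups, Schanuel's Conjecture}
\nolinenumbers
\hideLIPIcs

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\newcommand{\BR}{\mathcal{B}_R}
\newcommand{\PR}{\mathcal{P}_R}
\newcommand{\ii}{\mathrm{i}}

\begin{document}
\maketitle

\begin{abstract}
The non-negative membership problem asks whether some product of given
rational matrices has no negative entry. D'Costa, Ouaknine and Worrell proved
that it is decidable for commuting matrices if Schanuel's Conjecture holds. We
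give a short proof of their theorem in full generality, using neither linear
recurrence sequences nor Perron--Frobenius theory. The key observation is that
every non-negative matrix has a power lying in an open subsemigroup of a
matrix algebra. Within such a subsemigroup, one continuity argument replaces
all eigenvalues by their absolute values and integer exponents by real ones.
\end{abstract}

\section{Introduction}

Many questions about a semigroup generated by finitely many rational matrices
can be decided only when the generators are restricted. The standard example
is membership of a given matrix, which is undecidable in
general~\cite{Markov} and decidable for commuting generators~\cite{Babai}.

In the \emph{Non-negative Membership Problem}, introduced by D'Costa, Ouaknine
and Worrell~\cite{DOW}, the target is the set of all matrices without negative
entries. They showed that this problem too is undecidable in general. Their
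main theorem says that it is decidable for commuting generators, provided that
Schanuel's Conjecture holds. This paper gives a simpler proof of that theorem
(Theorem~\ref{thm:main} below).

The original proof regards each entry of the powers of a product as a linear
recurrence sequence. It makes these sequences non-degenerate and shows that
non-negativity forces each of them to have a single dominant root, using a
theorem of Berstel~\cite{Berstel} or, alternatively, Perron--Frobenius theory.
It then guesses the dominant root of every entry and extracts its leading
coefficient as a polynomial in the unknown exponents.

Our proof needs none of these steps. Every non-negative matrix has a power
whose pattern of non-zero entries is unchanged by squaring. The non-negative
matrices with such a pattern form a semigroup, which is open in the real
algebra that it spans. Now the rotation contributed to an $n$th power by the
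arguments of the eigenvalues can be shared out among the $n$ factors, and so
can the error made in rounding real exponents to integers. Each factor moves
by $O(1/n)$, so it stays in the open semigroup, and hence so does the product.
We only have to ensure that the perturbed factors remain in the algebra, and
this amounts to keeping the exponents in a computable lattice. The argument
treats all commuting matrices at once, including singular and
non-diagonalizable ones. It also covers the variant for positive matrices,
which is handled separately in~\cite{DOW}.

Several ingredients come from earlier work. From~\cite{DOW} we keep the
passage to powers and to subsets of the generators, the use of openness to get
from real to integer exponents, and two external tools, the theorems of Masser
and of Macintyre and Wilkie. Splitting a condition on commuting matrices into
multiplicative relations and linear equations is a standard
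method~\cite{Babai,OPSW}. Separating off the rotation is the classical real
Jordan decomposition, and the way we absorb it is in the spirit of the fact
that open subsemigroups of compact groups are subgroups (see~\cite{Wright}).
We know of no earlier proof of the theorem other than that of~\cite{DOW}.
D'Costa's recent polynomial-time algorithm for a single matrix~\cite{DCosta}
also goes through Berstel's theorem.

\section{Mathematical Background}

The hypothesis of the theorem is the following.\footnote{A proof of the
conjecture was announced by OpenAI in December 2026;
see~\cite[Remark~1]{Lawton}. We do not rely on that announcement.}

\begin{conjecture}[Schanuel]
For all $\Q$-linearly independent $z_1,\dots,z_n\in\C$, the field
$\Q(z_1,\dots,z_n,e^{z_1},\dots,e^{z_n})$ has transcendence degree at
least~$n$ over $\Q$.
\end{conjecture}

We quote two results. They are used only to make our criterion effective.

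\begin{theorem}[Macintyre and Wilkie~\cite{MW}]\label{thm:MW}
Schanuel's Conjecture implies that the first-order theory of
$(\R,+,\cdot,<,\exp)$ is decidable.
\end{theorem}

\begin{theorem}[Masser~\cite{Masser}]\label{thm:Masser}
Given non-zero algebraic numbers $\alpha_1,\dots,\alpha_k$, one can compute a
basis of the group
$\{m\in\Z^k:\alpha_1^{m_1}\cdots\alpha_k^{m_k}=1\}$.
\end{theorem}

We also recall two facts from linear algebra. The \emph{spectral projection}
of a matrix $M$ at an eigenvalue $z$ is the projection onto the generalized
$z$-eigenspace along the other generalized eigenspaces. By the Chinese
remainder theorem it is a polynomial in $M$, and if $z\ne0$ the polynomial can
be chosen without constant term. For a nilpotent matrix $Y$ the series
$\log(I+Y)=Y-Y^2/2+\cdots$ terminates, and the maps $Y\mapsto\log(I+Y)$ and
$N\mapsto e^N-I$ are mutually inverse on nilpotent matrices.

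\section{Supports of Non-negative Matrices}

The \emph{support} of a $d\times d$ matrix $M$ is the relation
$\{(i,j):M_{ij}\neq0\}$ on $\{1,\dots,d\}$. A relation $R$ on this set is
\emph{idempotent} if $R\circ R=R$. Let $\BR$ be the space of complex matrices
with support contained in $R$, and let $\PR$ be the set of non-negative real
matrices with support exactly $R$.

\begin{proposition}\label{prop:support}
Every non-negative matrix has a power in $\PR$ for some idempotent $R$.
Moreover, for every idempotent $R$:
\begin{enumerate}
\item $\PR$ is closed under products, and is open in the space of real
matrices in $\BR$;
\item $\BR$ is closed under products, and $Xe^{Y}\in\BR$ for all $X,Y\in\BR$.
\end{enumerate}
\end{proposition}
\begin{proof}
The support of a product is contained in the composite of the supports, with
equality if the factors are non-negative. This gives closure under products in
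both items. It also gives the first assertion, because the relations on
$\{1,\dots,d\}$ form a finite semigroup, in which every element has an
idempotent power. Among the real matrices in $\BR$, the set $\PR$ is defined
by strict inequalities. Finally, $Xe^Y=X+XY+XY^2/2+\cdots$.
\end{proof}

\section{The Non-negative Membership Problem}

\begin{problem}[Non-negative Membership, commutative case]\label{prob:main}
The input is a list of pairwise commuting matrices
$A_1,\dots,A_k\in\Q^{d\times d}$. The question is whether some non-empty
product of them, with repetitions allowed, is entrywise non-negative.
\end{problem}

For a vector $x$ we write $x>0$ if all its coordinates are positive. For an
integer vector $m>0$ put $A^m:=A_1^{m_1}\cdots A_k^{m_k}$. Since we can try
each non-empty subset of the generators in turn, it suffices to decide whether
$A^m$ is non-negative for some $m>0$. Powers of a non-negative matrix are
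non-negative, so replacing every $A_r$ by $A_r^d$ does not change the answer.
We may therefore assume that each $A_r$ vanishes on its generalized
$0$-eigenspace.

\subsection{Separating growth from rotation}

Let $\lambda=(\lambda_1,\dots,\lambda_k)$ range over the tuples in which
$\lambda_r$ is an eigenvalue of $A_r$. Let $E_\lambda$ be the product, over
$r$, of the spectral projections of $A_r$ at $\lambda_r$. The $E_\lambda$ are
projections that sum to $I$ and annihilate one another. Let $\Sigma$ be the
set of $\lambda$ such that $E_\lambda\neq0$ and no $\lambda_r$ is zero. As
$(A_r-\lambda_rI)E_\lambda$ is nilpotent, we can define nilpotent matrices
\[
N_r:=\log\Bigl(I+\sum_{\lambda\in\Sigma}(\lambda_r^{-1}A_r-I)E_\lambda\Bigr),
\qquad N(x):=x_1N_1+\dots+x_kN_k\quad(x\in\R^k).
\]
The $E_\lambda$ and $N_r$ are polynomials in the generators, so they commute
with the generators and with each other. Their entries are computable
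algebraic numbers. For $\lambda\in\Sigma$ we have
$A_rE_\lambda=\lambda_re^{N_r}E_\lambda$. For $\lambda\notin\Sigma$ we have
$N_rE_\lambda=0$ and, by our assumption, $A^mE_\lambda=0$ for all $m>0$.
Writing $\lambda^m:=\prod_r\lambda_r^{m_r}$, we obtain
\begin{equation}\label{eq:A}
A^m=\sum_{\lambda\in\Sigma}\lambda^mE_\lambda\,e^{N(m)}\qquad(m>0).
\end{equation}

Put $|\lambda|^x:=\prod_r|\lambda_r|^{x_r}$. For non-real $z$ let
$\theta(z)\in(-\pi,\pi)$ be its argument, and for real $z$ let $\theta(z):=0$.
In both cases $\theta(\bar z)=-\theta(z)$ and $z^2=|z|^2e^{2\ii\theta(z)}$.
For $x\in\R^k$ and $m\in\Z^k$ define
\[
H(x):=\sum_{\lambda\in\Sigma}|\lambda|^xE_\lambda\,e^{N(x)},
\qquad
\Theta(m):=\sum_{\lambda\in\Sigma}\ii\,\theta(\lambda^m)E_\lambda .
\]
The generators are real, so $\overline{E_\lambda}=E_{\bar\lambda}$, and hence
$N_r$, $H(x)$ and $\Theta(m)$ are \emph{real} matrices. The map $H$ is
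continuous and satisfies $H(x)^n=H(nx)$ for all integers $n\ge1$. The map
$\Theta$ is \emph{bounded}. By~\eqref{eq:A},
\begin{equation}\label{eq:polar}
A^{2m}=H(2m)\,e^{2\Theta(m)}\qquad(m>0).
\end{equation}

\subsection{The zero entries}

Let $R$ be an idempotent relation and $\Pi$ a partition of $\Sigma$. Call the
pair $(R,\Pi)$ \emph{admissible} if $E_C:=\sum_{\lambda\in C}E_\lambda$ lies
in $\BR$ for every block $C$ of $\Pi$. The \emph{lattice} of such a pair is
\[
\Lambda:=\{m\in\Z^k: N(m)\in\BR,\text{ and }\lambda^m=\mu^m
\text{ whenever $\lambda,\mu$ share a block of }\Pi\}.
\]
We write $W$ for the real linear span of $\Lambda$.

\begin{proposition}\label{prop:zero}
Let $R$ be idempotent.
\begin{enumerate}
\item If $m>0$ and $A^m\in\BR$, then $m$ belongs to the lattice of some
admissible pair $(R,\Pi)$.
\item If $(R,\Pi)$ is admissible, then $\Theta(m)\in\BR$ for all $m\in\Lambda$
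and $H(x)\in\BR$ for all $x\in W$.
\end{enumerate}
\end{proposition}
\begin{proof}
1. Partition $\Sigma$ according to the value of $\lambda^m$, and let
$z_C\neq0$ be the value on the block $C$. By~\eqref{eq:A}, $E_C$ is the
spectral projection of $A^m$ at $z_C$. It is thus a polynomial in $A^m$
without constant term, and so lies in $\BR$. Again by~\eqref{eq:A},
\[
Y:=e^{N(m)}-I=\sum_C\bigl(z_C^{-1}A^mE_C-E_C\bigr)\in\BR ,
\]
and therefore $N(m)=Y-Y^2/2+\cdots\in\BR$.

2. For $m\in\Lambda$ the number $\theta(\lambda^m)$ depends only on the block
of $\lambda$, so $\Theta(m)$ is a linear combination of the $E_C$. Next, let
$\lambda,\mu$ share a block. The conditions $N(x)\in\BR$ and
$\log|\lambda|^x=\log|\mu|^x$ are linear in $x$ and hold on $\Lambda$, so they
hold on $W$. For $x\in W$, then, $\sum_{\lambda\in\Sigma}|\lambda|^xE_\lambda$
is a linear combination of the $E_C$, and Proposition~\ref{prop:support}(2)
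gives $H(x)\in\BR$.
\end{proof}

\subsection{The positive entries}

We can now discard the rotation and allow real exponents.

\begin{proposition}\label{prop:key}
For every admissible pair $(R,\Pi)$ the following are equivalent:
\begin{enumerate}
\item $A^m\in\PR$ for some $m\in\Lambda$ with $m>0$;
\item $H(x)\in\PR$ for some $x\in W$ with $x>0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Given $m$ as in (1), put
\[ X_n:=A^m\,e^{-\Theta(nm)/n}\qquad(n\geq1). \]
These are real matrices, and they lie in $\BR$ by
Propositions~\ref{prop:support}(2) and~\ref{prop:zero}(2). Since $\Theta$ is
bounded, they tend to $A^m$. By openness, $X_n\in\PR$ for large $n$. Then
$\PR$ also contains $X_n^{2n}$, which equals $H(2nm)$ by~\eqref{eq:polar}.

Given $x$ as in (2), write $nx$ in a fixed basis of $\Lambda$ and round the
coefficients down. This yields $m^{(n)}\in\Lambda$ with $m^{(n)}/n\to x$. Put
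\[ Y_n:=H(m^{(n)}/n)\,e^{\Theta(m^{(n)})/n}\qquad(n\geq1). \]
For the same reasons, these are real matrices in $\BR$, and they tend to
$H(x)$. So for large $n$ we have $m^{(n)}>0$ and $Y_n\in\PR$. Then $\PR$ also
contains $Y_n^{2n}$, which equals $A^{2m^{(n)}}$ by~\eqref{eq:polar}.
\end{proof}

\subsection{Algorithm}

To decide whether $A^m$ is non-negative for some $m>0$, proceed as follows.
\begin{enumerate}
\item List the finitely many admissible pairs $(R,\Pi)$, and compute a basis
of the lattice of each.
\item Answer YES if and only if, for at least one of these pairs,
\begin{equation}\label{eq:sentence}
\exists x\in W:\quad x>0\ \wedge\bigwedge_{(i,j)\in R}H(x)_{ij}>0 .
\end{equation}
\end{enumerate}

\begin{theorem}\label{thm:main}
If Schanuel's Conjecture holds, then it is decidable whether the semigroup
generated by finitely many commuting rational matrices contains a non-negative
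matrix.
\end{theorem}
\begin{proof}
By Propositions~\ref{prop:support} and~\ref{prop:zero}(1), some $A^m$ with
$m>0$ is non-negative if and only if some admissible pair satisfies
condition~(1) of Proposition~\ref{prop:key}. By
Proposition~\ref{prop:zero}(2), condition~(2) is the same
as~\eqref{eq:sentence}. So the algorithm is correct.

In Step~1, admissibility is checked by arithmetic on algebraic numbers. The
solutions of $\lambda^m=\mu^m$ are given by Theorem~\ref{thm:Masser}, applied
to the numbers $\lambda_r/\mu_r$. The condition $N(m)\in\BR$ is a homogeneous
linear system over a number field, and expanding it in a basis of that field
gives a system over $\Q$. Thus $\Lambda$ is a finite intersection of subgroups
of $\Z^k$ with computable bases, and integer linear algebra yields a basis of
$\Lambda$.

In Step~2, the space $W$ has a known integer basis, and
\[
H(x)_{ij}=\sum_{\lambda\in\Sigma}\exp\Bigl(\sum_r x_r\log|\lambda_r|\Bigr)\,
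\operatorname{Re}\bigl(E_\lambda e^{N(x)}\bigr)_{ij}.
\]
As $N(x)$ is nilpotent, the last factor is a polynomial in $x$ with real
algebraic coefficients. Real algebraic numbers, and the logarithms of positive
ones, are effectively definable in $(\R,+,\cdot,<,\exp)$. Hence
Theorem~\ref{thm:MW} decides~\eqref{eq:sentence}.
\end{proof}

\begin{remark}
Take $R$ to be the full relation and $\Pi$ the partition into singletons. This
pair is admissible, $\Lambda=\Z^k$, and $\PR$ is the set of positive matrices.
So Proposition~\ref{prop:key} also yields the theorem of~\cite{DOW} on
positive membership, with no lattice to compute.
\end{remark}

\begin{example}
Let $J=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$,
$A_1=J\oplus J^{-1}$ and $A_2=A_1^{-1}$. Both $m_1-m_2$ and $m_2-m_1$ are
entries of $A^m$, which is non-negative exactly when $m_1=m_2$. Strict
inequalities on leading coefficients, as in~\cite[Appendix~A]{DOW}, do not by
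themselves detect such exponents, because those coefficients vanish there. Our
algorithm needs no additional case. For the diagonal relation $R$, the
condition $N(m)\in\BR$ reads $m_1=m_2$, and $H(x)=I\in\PR$ throughout $W$.
\end{example}

\section{Further work}

The proof gives no bound on the running time or on the length of a shortest
non-negative product. A bound on the length would follow from bounds on the
size of a solution of~\eqref{eq:sentence} and on the margin by which its
inequalities hold. Also, because we pass freely to multiples of $m$, the method
does not answer D'Costa's question~\cite{DCosta} of deciding whether $A^m$ is
non-negative whenever all coordinates of $m$ are large.

\appendix

\section{Avoiding the Macintyre--Wilkie Theorem}

This appendix is not needed for Theorem~\ref{thm:main}. It shows that
Theorem~\ref{thm:MW} is only a convenience, since Tarski's effective
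quantifier elimination for $(\R,+,\cdot,<)$~\cite{Tarski} can take its place.
The inequalities below are of the kind used in~\cite[Appendix~A]{DOW}. We
impose them on $W$, where their necessity follows from openness.

\begin{proposition}
Assume the following special case of Schanuel's Conjecture: real logarithms of
positive algebraic numbers are algebraically independent whenever they are
linearly independent over $\Q$. Then~\eqref{eq:sentence} is decidable, and
hence so is Problem~\ref{prob:main}.
\end{proposition}
\begin{proof}
Take coordinates on $W$ from a basis of $\Lambda$. For $(i,j)\in R$, collect
terms to write
\[ H(x)_{ij}=\sum_s p_{ijs}(x)\,e^{\ell_{ijs}(x)}\qquad(x\in W). \]
Here the $p_{ijs}$ are non-zero polynomials on $W$ with real algebraic
coefficients, and for fixed $(i,j)$ the $\ell_{ijs}$ are distinct linear forms
on $W$. The coefficients of these forms are logarithms of positive algebraic
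numbers, so equality of forms can be tested and the expression is computable.
Let $h_{ijs}$ be the homogeneous part of $p_{ijs}$ of highest degree. Call
$x\in W$ \emph{good} if $x>0$ and for every $(i,j)\in R$ there is an $s$ with
\[
h_{ijs}(x)>0\qquad\text{and}\qquad
\ell_{ijs}(x)>\ell_{ijt}(x)\ \text{ for all }t\ne s .
\]

If $x$ is good, then $nx$ is a solution of~\eqref{eq:sentence} for large $n$.
Conversely, the solutions of~\eqref{eq:sentence} form an open subset of $W$.
If it is non-empty, it contains a point $x$ at which no $h_{ijs}$ vanishes and
no $\ell_{ijs}-\ell_{ijt}$ with $s\neq t$ vanishes. For all $n\geq 1$ we have
$H(nx)=H(x)^n\in\PR$. For large $n$ the sign of $H(nx)_{ij}$ is that of
$h_{ijs}(x)$, where $s$ maximizes $\ell_{ijs}(x)$. So $x$ is good.

Treat the coefficients of the linear forms as parameters. Quantifier
elimination reduces the existence of a good point to finding the signs of
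finitely many rational polynomials in these logarithms.
Theorem~\ref{thm:Masser} gives all $\Q$-linear relations among the logarithms,
so each polynomial can be rewritten in terms of linearly independent ones. By
assumption its value is then zero only if it is the zero polynomial. Otherwise
its sign is found by numerical approximation.
\end{proof}

\end{document}
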